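\documentclass[12pt,twoside]{amsart}

\usepackage{amssymb}

\newtheorem{prop}{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\uop}{\mathbf{u}}
\newcommand{\wop}{\mathbf{w}}
\newcommand{\tp}{\mathbf{t}}
\newcommand{\aop}{\mathbf{a}}
\newcommand{\bop}{\mathbf{b}}
\newcommand{\cop}{\mathbf{c}}
\newcommand{\dop}{\mathbf{d}}
\newcommand{\eop}{\mathbf{e}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\Bs}{\mathcal{B}}
\newcommand{\Ns}{\mathcal{N}}
\newcommand{\Ls}{\mathcal{L}}
\newcommand{\Os}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Mon}{\widehat{T}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Normal form of the relativistic Toda transfer matrix]
{Relativistic Toda chain at root of unity.\\
Normal form and the similarity problem}
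\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer matrix of the periodic quantum relativistic Toda chain
at an $N$-th root of unity is brought to a normal form for all
nonzero values of the inhomogeneities. The normal form depends on
two classical polynomials only. It gives the dimension of every
eigenspace, which is always a power of two, a criterion for two
isospectral chains to be similar, and a determinant formula for an
invertible similarity operator. If $N$ and the length $M$ have a
common divisor, the homogeneous chain is not similar to its generic
solitonic deformation. If $N$ is a prime power coprime to $M$ and
the modulus is generic, the two are similar.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

This paper takes up the isospectrality problem studied by Pakuliak
and Sergeev in \cite{PS-II}. At an $N$-th root of unity the $N$-th
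powers of the Weyl generators of the relativistic Toda chain are
numbers, and they serve as coordinates of a classical chain.
Applying B\"acklund transformations to these numbers, Pakuliak and
Sergeev deformed the homogeneous chain of length $M$ into an
$(M-1)$-parameter family of solitonic chains with the same spectrum.
They also built, from modified $Q$-operators, an operator that
intertwines the transfer matrices, and used it as a similarity
transformation.

The transfer matrices are not Hermitian, so equality of the spectra
does not imply similarity. The eigenvalues are by now well
understood. They are governed by the classical transfer matrix $T$
\cite{PS-long} through the functional relations of the
Bazhanov--Stroganov model \cite{BS,Baxter,GIPS}, and the isospectral
deformations were extended to that model in \cite{GPS}. Recent work
treats Toda transfer matrices with fixed boundary states \cite{IKTY}
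and the related periodic Baxter--Fendley chain \cite{LLB}.

Less is known about the operators themselves. A complete set of
eigenvectors is assumed in \cite{PS-II,PS-long}. Grosjean and
Niccoli \cite{GN} describe all eigenvectors by Sklyanin's separation
of variables \cite{Sklyanin,GIPS} for almost all parameters. They
require that the entry $B$ of the classical monodromy matrix has
simple zeros and that the diagonal entries differ at these zeros.
The homogeneous Toda chain violates the second condition at all
$M-1$ separation points.

Here no genericity is assumed, and both the transfer matrix and the
separating operator may have Jordan blocks. Besides $T$, one more
classical polynomial enters. This is $\sigma$, whose zeros are the
points where the classical monodromy is a scalar matrix. To an
eigenvalue $t$ we attach in the same way a polynomial $\rho_t$,
using the monodromy of Baxter's equation. The results are the
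following.
\begin{itemize}
\item The pair $(T,\sigma)$ determines the transfer matrix up to
similarity, through an explicit normal form. The eigenspace of $t$
has dimension exactly $2^{\deg\gcd(\sigma,\rho_t)}$
(Proposition \ref{p-main}).
\item All the polynomials $\gcd(\sigma,\rho_t)$ are similarity
invariants. With $T$ they form a complete set of invariants if the
classical spectral curve is smooth or has only nodes and ordinary
cusps (Proposition \ref{p-sim}). If they are all equal to $1$, then
for any curve an invertible similarity operator is given by one
$M\times M$ determinant (Proposition \ref{p-K}).
\item Let $d=\gcd(N,M)$. The homogeneous chain has an eigenspace of
dimension at least $2^{M-M/d}$. For $d>1$ every operator that
intertwines it with a generic solitonic chain is singular, including
the operator of \cite{PS-II}. If $N$ is a prime power, $d=1$ and the
modulus is generic, the spectrum is simple and all chains
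isospectral to the homogeneous one are similar to it
(Propositions \ref{p-deg}--\ref{p-prime}).
\end{itemize}

Several ingredients come from elsewhere. The exterior power used
for the normal form is the one in Arinkin's formula for the
Poincar\'e sheaf of a singular curve \cite[Sec.~4.2]{Arinkin}, and
Proposition \ref{p-local}(i) is a local analogue of his descent
theorem, for which we give an elementary proof. Commuting operators
are expressed through separated variables by Cramer's rule as in
\cite{ER}. For the XXX chain, the identification of a space of
states with the regular representation of an explicit algebra is due
to Mukhin, Tarasov and Varchenko \cite{MTV}. Degeneracies given by
powers of two are familiar from the six-vertex model at roots of
unity \cite{DFM}. We claim no novelty for the equations that
describe the set of eigenvalues.

The first section fixes the model and defines $\sigma$ and $\rho_t$.
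The second contains the linear algebra. In the third we separate the
variables for arbitrary parameters, and in the fourth we derive the
normal form. The fifth section treats similarity and the sixth the
homogeneous chain. The questions left open are listed in the
discussion.

\section{Formulation of the model}

In this section we collect the definitions and the known relations
that will be used.

\subsection{$L$-operators}

Let $N,M\geq 2$, $n=M-1$, $\omega=e^{2\pi i/N}$ and
$\omega^{1/2}=e^{\pi i/N}$. The space of states $\Hs$ has the basis
$|\alpha\rangle=|\alpha_1,\dots,\alpha_M\rangle$,
$\alpha_m\in\mathbb{Z}_N$, and
\[
\uop_m|\alpha\rangle=u_m\omega^{\alpha_m}|\alpha\rangle,\qquad
\wop_m|\alpha\rangle=w_m|\dots,\alpha_m+1,\dots\rangle,
\]
so that $\uop_m\wop_m=\omega\wop_m\uop_m$. We write $z$ for the
inverse of the spectral parameter of \cite{PS-II}, and $\zeta=z^N$.
The quantum and classical $L$-operators are
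\begin{gather*}
\ell_m(z)=\begin{pmatrix}
1+\kappa_m z\,\uop_m\wop_m & -\omega^{1/2}z\,\uop_m\\ \wop_m&0
\end{pmatrix},\\
L_m(\zeta)=\begin{pmatrix}
1+\zeta(\kappa_mu_mw_m)^N & \zeta u_m^N\\ w_m^N&0
\end{pmatrix}.
\end{gather*}
A \emph{chain} is any choice of nonzero complex numbers
$u_m,w_m,\kappa_m$. In \cite{PS-II} all $\kappa_m$ are equal.
Whenever two chains are compared, they are supposed to have the same
value of $\varkappa=\kappa_1\cdots\kappa_M$. Put
\[
\ell_1\cdots\ell_M=\begin{pmatrix}\aop&\bop\\ \cop&\dop\end{pmatrix},
\qquad
\Mon=L_1\cdots L_M=\begin{pmatrix}A&B\\ C&D\end{pmatrix},
\]
\[
\tp(z)=\aop+\dop=1+\sum_{k=1}^M\tp_kz^k,\qquad
T(\zeta)=A+D=1+\sum_{k=1}^MT_k\zeta^k .
\]
Then $\tp_M=\varkappa\prod_m\uop_m\wop_m$, and
$\Delta=\det\Mon=(-\zeta)^MT_M/\varkappa^N$. Two chains are
\emph{similar} if $\tp(z)\K=\K\tp'(z)$ for an invertible $\K$
independent of $z$.

Let $\eop(z)$ and $E(\zeta)$ be the upper left entries of
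$\ell_1\cdots\ell_{n}$ and $L_1\cdots L_{n}$. They have degree $n$,
constant term $1$ and invertible leading coefficients. We have
\begin{gather*}
\bop=-\omega^{1/2}z\,\uop_M\eop,\qquad B=\zeta u_M^NE,\\
\aop=1+\sum_{k=1}^n\aop_kz^k+\tp_Mz^M,\qquad
\dop=\sum_{k=1}^n\dop_kz^k .
\end{gather*}

\subsection{Commutation relations}

Each $\ell=\ell_m$, and hence any product of them, satisfies
\[
R\,(\ell(z)\otimes1)(1\otimes\ell(y))
=(1\otimes\ell(y))(\ell(z)\otimes1)\,R,
\]
where \cite[eqs.~(11), (12)]{PS-long}
\[
R=\begin{pmatrix}
y-\omega z&0&0&0\\ 0&y-z&(1-\omega)z&0\\
0&(1-\omega)y&\omega(y-z)&0\\ 0&0&0&y-\omega z
\end{pmatrix}.
\]
It follows that each of the families $\tp(z)$, $\aop(z)$, $\eop(z)$
is commutative, and that
\begin{gather}
(y-z)\,\bop(y)\aop(z)=(y-\omega z)\,\aop(z)\bop(y)
-(1-\omega)y\,\aop(y)\bop(z),\label{ab}\\
\dop(\omega z)\aop(z)-\omega\,\cop(\omega z)\bop(z)
=(\omega^{1/2}z)^M\tp_M/\varkappa .\label{qdet}
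\end{gather}
The left side of (\ref{qdet}) is the quantum determinant. It is
multiplicative because $R$ has rank one at $y=\omega z$, and for one
site it equals $\omega^{1/2}z\,\uop_m\wop_m$. We also need Tarasov's
averaging formulas \cite{Tarasov}, see \cite[Prop.~1]{PS-long}:
\begin{equation}\label{aver}
\prod_{j\in\mathbb{Z}_N}\aop(\omega^jz)=A(z^N),\qquad
\prod_{j\in\mathbb{Z}_N}\eop(\omega^jz)=E(z^N).
\end{equation}

\subsection{Monodromy of the Baxter equation}\label{s-levels}

For a polynomial $t(z)=1+t_1z+\dots+t_Mz^M$ with commuting
coefficients put
\[
\delta(z)=(\omega^{1/2}z)^M\,\frac{t_M}{\varkappa},\qquad
\Ls(z)=\begin{pmatrix}t(z)&1\\ -\delta(z/\omega)&0\end{pmatrix},
\]
\[
\Psi(z)=\Ls(z)\Ls(\omega z)\cdots\Ls(\omega^{N-1}z).
\]
Since $\Ls(z)\Psi(\omega z)=\Psi(z)\Ls(z)$, the trace of $\Psi$ is a
polynomial in $\zeta$:
\[
\tr\Psi=F(\zeta)=1+\sum_{k=1}^MF_k(t)\zeta^k .
\]
Here $F_M=(-1)^{(N-1)M}t_M^N$ and
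$\det\Psi=(-\zeta)^MF_M/\varkappa^N$. The functional relation of the
model is $F=T$. We call its solutions \emph{levels} and introduce
the algebra
\[
\Bs=\C[t_1,\dots,t_M]/(F_1-T_1,\dots,F_M-T_M).
\]

The last equation gives $N$ distinct values of $t_M$. Fix one of
them. Then $F_1,\dots,F_n$ have degree $N$ in $t_1,\dots,t_n$, and
their leading forms are the coefficients of
$\prod_{j}\sum_{k=1}^nt_k(\omega^jz)^k$. These forms vanish
simultaneously only at the origin, so they are a regular sequence.
Therefore $\dim\Bs=N^M$, and $\Bs$ has a fixed monomial basis in
which the structure constants depend continuously on $T$ and
$\varkappa$. We write $\Bs=\prod_t\Bs_t$ for the decomposition into
local algebras, one for each level. The number $\dim\Bs_t$ is the
multiplicity of the solution $t$.

\subsection{The polynomials $\sigma$ and $\rho_t$}

Consider the traceless matrices
\[
\phi=\Mon-\tfrac12T,\qquad \psi=\Psi-\tfrac12T,
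\]
where $\psi$ has coefficients in $\Bs$. They satisfy
\begin{equation}\label{square}
\phi^2=\psi^2=f,\qquad f(\zeta)=\tfrac14T^2-\Delta .
\end{equation}
The classical spectral curve is $y^2=f(\zeta)$. Note that
$f(0)=1/4$, and that $T\neq0$ at every zero of $f$.

Let $\sigma(\zeta)$ be the greatest common divisor of the entries of
$\phi$:
\[
\sigma=\gcd(A-D,\,B,\,C),\qquad\sigma(0)=1 .
\]
For a level $t$ let $\rho_t$ be the greatest common divisor of the
entries of $\psi$ evaluated at $t$, with $\rho_t(0)=1$. It is a
polynomial in $\zeta$, because $\psi(\omega z)$ is conjugate to
$\psi(z)$ over $\C[z^{\pm1}]$. Degrees of these polynomials are
counted in $\zeta$. Both $\sigma^2$ and $\rho_t^2$ divide $f$.

Let $\rho$ be the least common multiple of all $\rho_t$. It depends
on $T$ and $\varkappa$ only. Its zeros will be called
\emph{resonant points}.

\section{Exterior powers}

This section is independent of the model. From now on the letter
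$R$ denotes a commutative $\C$-algebra.

\subsection{Definition and properties}

Let $H$ be an $R[\zeta]$-module and let $E\in\C[\zeta]$ have degree
$k$. Let $\zeta_i$ denote $\zeta$ acting in the $i$-th factor of
$H^{\otimes k}$, with tensor products taken over $R$. The
antisymmetric part $\Lambda^kH$ is a direct summand of
$H^{\otimes k}$ over the ring of symmetric polynomials in
$\zeta_1,\dots,\zeta_k$.

Define $\Ns_E(H)$ as the largest quotient of $\Lambda^kH$ on which
every symmetric polynomial acts by its value at the zeros of $E$. It
is enough to impose this for the sums $\sum_ig(\zeta_i)$,
$g\in\C[\zeta]$. For $k=0$ we get $\Ns_E(H)=R$. The construction
commutes with any change of scalars $R\to R'$. If a point $\nu$ is
fixed and $s=\zeta-\nu$, we write $\Ns_k$ for $\Ns_{s^k}$. Four
properties will be used.

\medskip
\noindent\textbf{(N1)} $\Ns_E(H)=\Ns_E(H/EH)$.

Indeed, after the specialization $\prod_i(y-\zeta_i)$ is
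proportional to $E(y)$, so each $E(\zeta_i)$ acts by zero.

\medskip
\noindent\textbf{(N2)} \emph{If $E_1,E_2$ are coprime, then
$\Ns_{E_1E_2}(H)\cong\Ns_{E_1}(H)\otimes\Ns_{E_2}(H)$.}

By (N1) we may take $H=H_1\oplus H_2$ with $E_iH_i=0$. Choose
$g\equiv1\bmod E_1$ and $g\equiv0\bmod E_2$. The sum
$\sum_i g(\zeta_i)$ acts on $\Lambda^jH_1\otimes\Lambda^{k-j}H_2$ as
the number $j$, so only $j=\deg E_1$ survives. Writing any
polynomial $h$ as $gh+(1-g)h$ splits the other relations between the
two factors.

\medskip
\noindent\textbf{(N3)} \emph{$\Ns_E(R[\zeta]^r)$ is free over $R$ of
rank $r^k$.}

Identify $R[\zeta]^r$ with $R[y]$, $\zeta=y^r$. Antisymmetric
polynomials in $y_1,\dots,y_k$ are symmetric ones multiplied by the
Vandermonde determinant. The symmetric polynomials in the $y_i$ are
free of rank $r^k$ over those in the $y_i^r$, since this is a finite
graded extension of polynomial rings of that degree.

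\medskip
\noindent\textbf{(N4)} \emph{Let $H$ be free over $R$ of rank $m+k$,
and let $s$ have the characteristic polynomial $y^{m+k}$ on $H$.
Then $\Ns_m(H)\cong\Ns_k(H^*)$, where $H^*=\mathrm{Hom}_R(H,R)$.}

Let an endomorphism $X$ act on exterior powers as a derivation.
Under $\Lambda^mH\cong\Lambda^kH^*\otimes\det H$ its action becomes
$\tr X$ minus the action of $X^\top$. For $X=s^j$, $j\geq1$, the
trace vanishes by Newton's identities, so the relations on the two
sides correspond.

\subsection{Two matrices with the same determinant}

The order of a matrix of power series is the least order of its
entries.

\begin{prop}\label{p-local}
Let $R$ be a finite dimensional local algebra with maximal ideal
$\mm$. Let $\psi$ be a traceless $2\times2$ matrix over $S=R[[s]]$,
and let
$\phi=\left(\begin{smallmatrix}a&B\\ C&-a\end{smallmatrix}\right)$
be a matrix over $\C[[s]]$ with $B\neq0$ and
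$\det\psi=\det\phi\neq0$. Put
\[
m=\ord B,\quad k=\ord\phi,\quad l=\ord(\psi\bmod\mm),\quad
P=\Ns_k(\coker\psi).
\]
Then
\begin{itemize}
\item[(i)] $\Ns_m(\coker(\psi-a))\cong P$;
\item[(ii)] $\dim P/\mm P=2^{\min(k,l)}$;
\item[(iii)] $P\cong R$ if $k=0$ or $l=0$.
\end{itemize}
\end{prop}

\noindent Proof: (i) For $\beta\in\C$ replace $a$ by $a+\beta B$ and
$C$ by $C-2\beta a-\beta^2B$. This preserves $\det\phi$ and $k$, and
by (N1) it preserves the left side of (i). For generic $\beta$ we
obtain $\ord C=k$, which we now assume.

The determinant of $G=\psi-a$ is $-BC$, a unit times $s^{m+k}$. So
$G$ is injective on $S^2$ and remains injective modulo $\mm$. Hence
$H=\coker G$ is free over $R$ of rank $m+k$. Let $X$ be the matrix
of $s$ on $H$. The matrices $G$ and $s-X$ give two free resolutions
of $H$ over $S$, and we compare them in two ways.

First, their determinants generate the same Fitting ideal. Thus the
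monic polynomial $\det(s-X)$ is divisible by $s^{m+k}$ and so equals
$s^{m+k}$. Second, both resolutions compute $\mathrm{Ext}^1_S(H,S)$,
which gives $H^*\cong\coker G^\top$. The transpose of a traceless
$2\times2$ matrix is conjugate to its negative, so
$H^*\cong\coker(\psi+a)$. Now (N4) yields
\[
\Ns_m(H)\cong\Ns_k(\coker(\psi+a)).
\]
Since $s^k$ divides $a$, the right side is $P$ by (N1).

(ii) Modulo $\mm$ the Smith form of $\psi$ is $\diag(s^l,s^{l'})$,
where $l\leq l'$ and $l+l'=\ord\det\phi\geq2k$. Hence $l'\geq k$,
and with $j=\min(k,l)$
\begin{equation}\label{smith}
\coker\psi\bmod(\mm,s^k)\;\cong\;\C[s]/s^j\oplus\C[s]/s^k .
\end{equation}
This module is self-dual, so by (N4) we may apply $\Ns_j$ to it
instead of $\Ns_k$. By (N1) the result is $\Ns_j(\C[s]^2)$, which
has dimension $2^j$ by (N3).

(iii) The case $k=0$ is the definition. If $l=0$, some entry of
$\psi$ is a unit, and $\coker\psi\cong S/(\det\psi)$. Modulo $s^k$
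this is $R[s]/s^k$, and (N1), (N3) apply. \qed

\section{Separation of variables for arbitrary parameters}

Conjugation by $\uop_1$ permutes the $N$ eigenspaces of $\tp_M$
cyclically, so each has dimension $N^n$. In this section $V$ is one
of them and $t_M$ is the eigenvalue. The subspace $V$ does not move
when the parameters vary, and it is preserved by $\aop$, $\dop$ and
$\eop$.

\subsection{Irreducibility}

\begin{prop}\label{p-irr}
For every chain the coefficients of $\aop(z)$ and $\eop(z)$ act
irreducibly on $V$.
\end{prop}

\noindent Proof: put $\mathbf{h}_m=\kappa_m\uop_m\wop_m$ and
$\mathbf{g}_m=-\omega^{1/2}\uop_m\wop_{m+1}$. The upper left entries
$\aop^{(m)}$ of $\ell_1\cdots\ell_m$ satisfy
\begin{equation}\label{rec}
\aop^{(m)}=\aop^{(m-1)}(1+z\mathbf{h}_m)
+z\,\aop^{(m-2)}\mathbf{g}_{m-1},
\end{equation}
with $\aop^{(0)}=1$ and $\aop^{(-1)}=0$. Suppose a matrix algebra
contains the coefficients of $\aop^{(m)}$ and $\aop^{(m-1)}$. The
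ratio of the leading coefficients gives $\mathbf{h}_m$. For $m\geq2$
the recursion then gives $\aop^{(m-2)}\mathbf{g}_{m-1}$, whose
constant term is $\mathbf{g}_{m-1}$, and so it gives $\aop^{(m-2)}$.

Descending from $m=M$ we obtain $\mathbf{h}_1,\dots,\mathbf{h}_M$
and $\mathbf{g}_1,\dots,\mathbf{g}_{n}$. They generate all monomials
$\prod_m\uop_m^{i_m}\wop_m^{j_m}$ with
$\sum_m(i_m-j_m)\equiv0\bmod N$. These monomials span the commutant
of $\tp_M$, which is irreducible on $V$. \qed

\medskip
The classical entries obey (\ref{rec}) with $z,\mathbf{h}_m,
\mathbf{g}_m$ replaced by $\zeta$, $H_m=(\kappa_mu_mw_m)^N$ and
$G_m=(u_mw_{m+1})^N$. The quantities $H_m,G_m$ are independent, and
$E=\prod_{m\leq n}(1+\zeta H_m)$ when all $G_m=0$. Hence the chains
for which $E$ has simple zeros are dense.

\subsection{Difference operators}

Since $AD\equiv\Delta\bmod E$, the polynomial $A$ is invertible in
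the finite dimensional algebra $\C[\zeta]/E$. So there are
polynomials $\mu,\tilde\mu$ of degree less than $n$ with
\[
\mu^N\equiv A,\qquad\mu\tilde\mu\equiv1\pmod E .
\]
By the implicit function theorem they can be chosen to depend
continuously on the parameters near any given chain. Define two
operators on $\C[z^{\pm1}]$, both commuting with $\zeta=z^N$:
\[
(\mathsf{A}g)(z)=\mu(\zeta)\,g(z/\omega),\qquad
(\mathsf{D}g)(z)=\tilde\mu(\zeta)\,\delta(z)\,g(\omega z).
\]
A subscript $i$ will mean that an operator acts on the $i$-th of the
variables $z_1,\dots,z_n$.

Let $\Xi_{ik}$ be the coefficient of $y^k$ in
$\frac{y}{z_i}\prod_{j\neq i}\frac{y-z_j}{z_i-z_j}$. Then
$\sum_k\Xi_{ik}z_j^k=\delta_{ij}$ and
$\sum_iz_i^l\,\Xi_{ik}=\delta_{kl}$, all indices running from $1$ to
$n$. Put $\hat e(y)=\prod_i(1-y/z_i)$ and
\begin{equation}\label{hats}
\hat a_k=\sum_i(\mathsf{A}_i-1-t_Mz_i^M)\,\Xi_{ik},\qquad
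\hat d_k=\sum_i\mathsf{D}_i\,\Xi_{ik},
\end{equation}
where the multiplication by $\Xi_{ik}$ is performed first.

An antisymmetric Laurent polynomial is divisible by the denominator
of $\Xi_{ik}$, and the operators just defined commute with
permutations of the variables. So they act on
$\Lambda^n\C[z^{\pm1}]$. They are linear over the symmetric Laurent
polynomials in the $z_i^N$, over which $\Lambda^n\C[z^{\pm1}]$ is
free of rank $N^n$, as in (N3). Therefore they act on the
$N^n$-dimensional space
\[
W=\Ns_E(\C[z^{\pm1}])
\]
by matrices that depend continuously on the parameters.

\begin{prop}\label{p-sov}
For every chain there is an isomorphism $V\to W$ that carries
$\aop_k$, $\dop_k$, $\eop(y)$ to $\hat a_k$, $\hat d_k$,
$\hat e(y)$.
\end{prop}

\noindent Proof: suppose first that $E$ has simple zeros
$\nu_1,\dots,\nu_n$. This case is Sklyanin's argument. By
(\ref{aver}), an eigenvalue of $\eop(y)$ has the form
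$\prod_i(1-y/z_i)$ with $z_i^N=\nu_i$. Its eigenspace
$V(z_1,\dots,z_n)$ is the common kernel of the $\bop(z_i)$ in $V$.
At least one such space is nonzero.

Put $z=z_i$ in (\ref{ab}), and take $y=z_j$, $j\neq i$, or
$y=\omega z_i$. This shows that $\aop(z_i)$ maps
$V(\dots,z_i,\dots)$ to $V(\dots,\omega z_i,\dots)$. By (\ref{qdet})
the map is injective. So all $N^n$ spaces are nonzero, and they are
lines that span $V$.

The $n$ shifts so defined commute, and by (\ref{aver}) the $N$-th
power of the $i$-th one is $A(\nu_i)$. Hence there is a basis with
\[
\aop(z_i)|\dots,z_i,\dots\rangle
=\mu(\nu_i)|\dots,\omega z_i,\dots\rangle .
\]
Then (\ref{qdet}) gives
\[
\dop(z_i)|\dots,z_i,\dots\rangle
=\tilde\mu(\nu_i)\,\delta(z_i/\omega)\,
|\dots,z_i/\omega,\dots\rangle .
\]
Regard the coordinates of a vector as a function on the grid
$z_i^N=\nu_i$. The two formulas become
\[
\sum_k\aop_kz_i^k=\mathsf{A}_i-1-t_Mz_i^M,\qquad
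\sum_k\dop_kz_i^k=\mathsf{D}_i,
\]
and their solution is (\ref{hats}). The Vandermonde determinant does
not vanish on the grid, and symmetric polynomials separate its
points. So the restriction from $W$ to functions on the grid is
onto, hence bijective. This proves the claim for simple zeros.

Now take any chain and approximate it by chains of the first kind.
By continuity, every word in $\aop_k$, $\dop_k$, $\eop(y)$ has the
same trace on $V$ as the corresponding word has on $W$. Two complex
representations with equal traces have the same composition factors.
Since $V$ is irreducible by Proposition \ref{p-irr}, we get
$W\cong V$. \qed

\subsection{Baxter equation}

Let $\Os=\C[t_1,\dots,t_n]$ act on $V$ by $t_k\mapsto\tp_k$. Choose
$\eta\in\C[\zeta]/E$ with $\eta^N=\zeta$.

\begin{prop}\label{p-baxter}
For every chain there is an isomorphism of $\Os$-modules
\[
V\cong\Ns_E\bigl(\coker(\Psi(\eta)-A)\bigr),
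\]
where the cokernel is taken on $(\Os[\zeta]/E)^2$.
\end{prop}

\noindent Proof: consider Baxter's operator
$\mathsf{P}=t(z)-\mathsf{A}-\mathsf{D}$ on $\Os[z^{\pm1}]$. The
module $\Ns_E(\coker\mathsf{P})$ is the quotient of $\Os\otimes W$
by the elements $\Alt(\mathsf{P}_ih)$, where $h$ is a Laurent
polynomial over $\Os$ and $\Alt$ is the antisymmetrizing projector.
With $\hat t_k=\hat a_k+\hat d_k$, formulas (\ref{hats}) give
\[
\mathsf{P}_i=\sum_k(t_k-\hat t_k)\,z_i^k,\qquad
t_k-\hat t_k=\sum_i\mathsf{P}_i\,\Xi_{ik}.
\]
Hence, for any $h$ and any antisymmetric $g$,
\begin{gather*}
\Alt(\mathsf{P}_ih)=\sum_k(t_k-\hat t_k)\Alt(z_i^kh),\\
(t_k-\hat t_k)g=\sum_i\Alt(\mathsf{P}_i\Xi_{ik}g).
\end{gather*}
So the relations say exactly that $t_k=\hat t_k$. By Proposition
\ref{p-sov}, $\Ns_E(\coker\mathsf{P})\cong V$.

By (N1) it remains to compute $\coker\mathsf{P}$ modulo $E$. The
idempotents
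\[
\epsilon_j=\frac1N\sum_{r=0}^{N-1}
\Bigl(\frac{z}{\omega^j\eta}\Bigr)^r,\qquad j\in\mathbb{Z}_N,
\]
form a basis of $\Os[z^{\pm1}]/E$ over $\Os[\zeta]/E$. They satisfy
$z\epsilon_j=\omega^j\eta\,\epsilon_j$ and
$\epsilon_j(z/\omega)=\epsilon_{j+1}(z)$. In terms of
$q_j=\mu^j\epsilon_j$, $j\in\mathbb{Z}$, the cokernel is defined by
the relations
\[
(q_{j+1},q_j)=(q_j,q_{j-1})\,\Ls(\omega^j\eta),\qquad
q_{j+N}=A\,q_j .
\]
Eliminating all generators except $q_0$ and $q_{-1}$ leaves
$(q_0,q_{-1})(\Psi(\eta)-A)=0$. \qed

\section{Normal form}

We now remove from Proposition \ref{p-baxter} all information about
the chain except $T$ and $\sigma$. For $\nu\neq0$ put $s=\zeta-\nu$,
expand a branch of $z=\zeta^{1/N}$ in powers of $s$, and regard
$\psi$ as a matrix over $\Bs[[s]]$. Define the $\Bs$-module
\[
P_{\nu,k}=\Ns_k(\coker\psi).
\]
Different branches give conjugate matrices, so $P_{\nu,k}$ depends
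only on $T,\varkappa,\nu,k$. For example, $P_{\nu,1}$ is the
cokernel of the $2\times2$ matrix $\psi(\nu^{1/N})$ on $\Bs^2$.

\begin{prop}\label{p-main}
The following holds for every chain.
\begin{itemize}
\item[(i)] The map $t_k\mapsto\tp_k$ makes $\Hs$ a $\Bs$-module, and
\begin{equation}\label{normal}
\Hs\;\cong\;\bigotimes_{\nu:\;\sigma(\nu)=0}
P_{\nu,\,\ord_\nu\sigma}.
\end{equation}
The tensor product is over $\Bs$, and the empty product is $\Bs$.
The dual module $\Hs^*$ is isomorphic to $\Hs$.
\item[(ii)] Every level $t$ is an eigenvalue of $\tp(z)$, of
algebraic multiplicity $\dim\Bs_t$.
\item[(iii)] The spaces of right and of left eigenvectors of
$\tp(z)$ with the eigenvalue $t(z)$ both have dimension
\[
2^{\,\deg\gcd(\sigma,\,\rho_t)} .
\]
\item[(iv)] $\Hs$ is the regular representation of $\Bs$ if and only
if $\gcd(\sigma,\rho)=1$.
\end{itemize}
\end{prop}

\noindent Proof: (i) The equality $F_M(\tp)=T_M$ follows from
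$(\uop_m\wop_m)^N=(-1)^{N-1}(u_mw_m)^N$. Suppose $E$ has simple
zeros $\nu_i$. By Proposition \ref{p-baxter} and (N2), $V$ is the
tensor product of the cokernels of $\Psi-A$ at these points. So $V$
is annihilated by the determinants
\[
(A^2-AF+\Delta)(\nu_i)=A(\nu_i)\,(T-F)(\nu_i).
\]
We have $A(\nu_i)\neq0$, and $T-F$ contains only the powers
$\zeta,\dots,\zeta^n$. Hence $F_k(\tp)=T_k$ for all $k$. By
continuity this holds for every chain.

We may therefore change scalars in Proposition \ref{p-baxter} from
$\Os$ to $\Bs_t$ and split the result by (N2) over the zeros $\nu$
of $E$. Since $\Psi-A=\psi-\frac12(A-D)$ and
$\ord_\nu E=\ord_\nu B$, Proposition \ref{p-local}(i) applies to
each factor. As $\sigma$ divides $E$, this gives (\ref{normal}).

For the dual module, note that the transposed matrices
$\uop'_m=\wop_{M+1-m}^\top$ and $\wop'_m=\uop_{M+1-m}^\top$ satisfy
the Weyl relations. With $\kappa'_m=\kappa_{M+1-m}$ they define a
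chain, up to a change of basis. Its $m$-th $L$-operator is obtained
from $\ell_{M+1-m}$ by transposition in both spaces and conjugation
by $\diag(1,-\omega^{1/2}z)$. So its transfer matrix is
$\tp(z)^\top$. Its classical monodromy is conjugate to $\Mon^\top$
by $\diag(1,\zeta)$, so it has the same $T$ and $\sigma$. Now
(\ref{normal}) gives $\Hs^*\cong\Hs$.

(ii) Chains with $\sigma=1$ are dense. Indeed, $E$ and $D$ do not
contain $w_M$, whereas at a zero of $E$ the value of $A$ is nonzero
and proportional to $w_M^N$. So $A\neq D$ at all zeros of $E$,
except for finitely many $w_M$.

If $\sigma=1$, then $\Hs\cong\Bs$ by (i), and
$\tr_\Hs p(\tp)=\tr_\Bs p(t)$ for every polynomial $p$. Both sides
are continuous, so the equality holds for all chains. These traces
determine the eigenvalues with their algebraic multiplicities.

(iii) Let $\mm\subset\Bs$ be the maximal ideal of $t$. The left
eigenvectors form the dual space of $\Hs/\mm\Hs$. Its dimension
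follows from (\ref{normal}) and Proposition \ref{p-local}(ii). The
isomorphism $\Hs^*\cong\Hs$ gives the same number of right
eigenvectors.

(iv) If $\gcd(\sigma,\rho)=1$, each factor in (\ref{normal}) is free
of rank one over each $\Bs_t$, by Proposition \ref{p-local}(iii).
The converse follows from (iii), since $\dim\Bs/\mm=1$. \qed

\section{Similarity}

By Proposition \ref{p-main}, two chains with $T\neq T'$ have no
common eigenvalue $t(z)$, and two chains with $T=T'$ have the same
eigenvalues with the same algebraic multiplicities. In this section
$T=T'$.

\subsection{Criterion}

\begin{prop}\label{p-sim}
\begin{itemize}
\item[(i)] If $\sigma$ and $\sigma'$ have equal orders at every
resonant point, the chains are similar.
\item[(ii)] If the chains are similar, then
$\gcd(\sigma,\rho_t)=\gcd(\sigma',\rho_t)$ for every level $t$.
Equivalently,
\begin{equation}\label{crit}
\gcd(\sigma,\rho)=\gcd(\sigma',\rho).
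\end{equation}
\item[(iii)] Condition (\ref{crit}) is necessary and sufficient for
similarity if one of its sides equals $1$, or if neither $\sigma$
nor $\sigma'$ has a multiple zero at a resonant point. The latter is
automatic when all zeros of $f$ have multiplicity at most three.
\end{itemize}
\end{prop}

\noindent Proof: at a point that is not resonant,
$P_{\nu,k}\cong\Bs$ for $k=\ord_\nu\sigma$ and for
$k=\ord_\nu\sigma'$, by Proposition \ref{p-local}(iii). So (i)
follows from (\ref{normal}). Part (iii) follows from (i), (ii) and
the fact that $\sigma^2$ and $\sigma'^2$ divide $f$.

To prove (ii), fix a level $t$ with maximal ideal $\mm$ and a point
$\nu$. Let $k,k',l$ be the orders of $\sigma,\sigma',\rho_t$ at
$\nu$, and put $j=\min(k,l)$. By symmetry it is enough to show that
$k'\geq j$. We may assume $j\geq1$.

\emph{Step 1. There is a column $c\in(\Hs[s]/s^k)^2$ with
$\psi^\top c=0$ and $c\not\equiv0\bmod(\mm,s)$.} Here $\top$
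transposes the $2\times2$ matrix only.

Let $H$ be $\coker\psi$ modulo $s^k$, and write (\ref{normal}) as
$\Hs=\Ns_k(H)\otimes P'$. Choose $p\in P'$ outside $\mm P'$, and
choose $v\in H$ whose image generates the second summand in
(\ref{smith}). Define $\Bs$-linear maps $\varphi:H\to\Hs$ and
$\Phi:H\to\Hs[s]/s^k$ by
\begin{gather*}
\varphi(h)=(v\wedge sv\wedge\dots\wedge s^{k-2}v\wedge h)\otimes p,\\
\Phi(h)=\sum_{i=0}^{k-1}s^i\,\varphi(s^{k-1-i}h).
\end{gather*}
For $k=1$ this means $\Phi(h)=h\otimes p$. Since $s^kH=0$, we have
$\Phi(sh)=s\Phi(h)$. Projection onto the second summand of
(\ref{smith}) shows that $\varphi(s^{k-1}v)\notin\mm\Hs$. Hence
$\Phi$ is nonzero modulo $(\mm,s)$. The images under $\Phi$ of the
two standard generators of $H$ form the required column.

\emph{Step 2. Every variation of the second chain satisfies
$\ord_\nu\dot f\geq j$.}

Substitute the operators $\tp'_1,\dots,\tp'_M$ into $\psi$. The
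identity $(\psi^\top)^2=f$ holds for all values of
$u'_m,w'_m,\kappa'_m$, so we may differentiate it with respect to
any of them:
\[
\psi^\top Y+Y\psi^\top=\dot f .
\]
Here $Y$ is a $\C[[s]]$-linear operator on $\Hs[[s]]^2$. The
similarity carries this identity to the first chain. Applying it to
$c$, we find
\[
\dot f\,c=\psi^\top Yc\equiv0\pmod{(\mm,s^j)},
\]
because $\psi\equiv0\bmod(\mm,s^l)$. As $c\not\equiv0\bmod(\mm,s)$,
it follows that $s^j$ divides $\dot f$.

\emph{Step 3.} We drop the primes on the data of the second chain
and write $I_{12},I_{21},I_{22}$ for matrix units. The derivatives
of $\Mon$ with respect to $\log\kappa_M^N$, $\log u_M^N$ and
$\log\kappa_1^N$ are $\Mon X_1$, $\Mon X_2$ and $X_3\Mon$, where
\[
X_1=(\kappa_Mw_M)^NI_{21},\qquad X_2=I_{22}+X_1,\qquad
X_3=\zeta(\kappa_1u_1)^NI_{12}.
\]
From $f=\frac12\tr\phi^2$ and $\phi\Mon=\Mon\phi=f+\frac12T\phi$ we
get in each case
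\[
\dot f=\tfrac12T\,\tr(\phi X_i)+f\,\tr X_i .
\]
Here $\ord_\nu f\geq2j$ and $T(\nu)\neq0$. By Step 2, $s^j$ divides
the three traces $\tr(\phi X_i)$. So it divides all entries of
$\phi$, that is, $k'\geq j$. \qed

\subsection{Similarity operator}

For two sets of variables $t,t'$ introduce the $M\times M$ matrix of
divided differences
\[
J_{ik}=\frac{F_i(t'_1,\dots,t'_{k-1},t_k,\dots,t_M)
-F_i(t'_1,\dots,t'_k,t_{k+1},\dots,t_M)}{t_k-t'_k},
\]
and expand its determinant as $\det J=\sum_rp_r(t)\,p'_r(t')$. For
$\tau\in\C$ let
\[
|\tau\rangle=\sum_{0\leq\alpha_m<N}
\tau^{\alpha_1+N\alpha_2+\dots+N^{M-1}\alpha_M}\,|\alpha\rangle,
\]
and let $\langle\tau|$ be the transposed vector.

\begin{prop}\label{p-K}
If $T=T'$, the operator
\begin{equation}\label{K}
\K(\tau)=\sum_rp_r(\tp)\,|\tau\rangle\langle\tau|\,p'_r(\tp')
\end{equation}
satisfies $\tp(z)\K(\tau)=\K(\tau)\tp'(z)$. If
$\gcd(\sigma,\rho)=\gcd(\sigma',\rho)=1$, it is invertible for all
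$\tau$ with at most $2N^M(N^M-1)$ exceptions.
\end{prop}

\noindent Proof: in $\Bs\otimes_\C\Bs$ we have
$\sum_kJ_{ik}(t_k-t'_k)=F_i(t)-F_i(t')=0$. By Cramer's rule
$(t_k-t'_k)\det J=0$, which is the intertwining relation.

We use the following theorem of Scheja and Storch \cite{SS}, see
also \cite{BCRS}. If $M$ polynomials in $M$ variables define a
finite dimensional algebra $\Bs$, then the determinant of their
divided differences equals $\sum_re_r\otimes e'_r$ in
$\Bs\otimes_\C\Bs$, where $(e_r)$ and $(e'_r)$ are two bases of
$\Bs$. Consequently $\K(\tau)$ is invertible as soon as
$|\tau\rangle$ is cyclic for $\tp$ and $\langle\tau|$ is cyclic for
$\tp'$.

By Proposition \ref{p-main}(i),(iv), both modules in question are
regular representations. So $|\tau\rangle$ is cyclic unless it is
annihilated by a left eigenvector of $\tp$. There are at most $N^M$
such eigenvectors up to scale, and each gives a nonzero polynomial
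in $\tau$ of degree less than $N^M$. The same count applies to
$\langle\tau|$. \qed

\medskip
In particular, if $f$ has simple zeros, then all chains with the
given $T$ are similar, and (\ref{K}) connects any two of them. The
formula needs neither diagonalizability nor a solution of the
classical equations of motion.

\section{Homogeneous and solitonic chains}

As in \cite{PS-II}, the homogeneous chain is given by
$\kappa_m=\kappa$, $u_m=-\omega^{-1/2}$, $w_m=-1$. The eigenvalues
$x_1,x_2$ of its classical $L$-operator satisfy
\[
x_1+x_2=1-\kappa^N\zeta,\qquad x_1x_2=\zeta .
\]
The traceless part of the $r$-th power of a $2\times2$ matrix with
eigenvalues $x_1,x_2$ is the traceless part of the matrix multiplied
by
\[
\sigma_r=\frac{x_1^r-x_2^r}{x_1-x_2}.
\]
Here $\sigma_r$ is a polynomial in $\zeta$ of degree $r-1$. Thus
\[
T=x_1^M+x_2^M,\qquad\Delta=\zeta^M,\qquad\sigma=\sigma_M,
\]
and $t_M=(-\kappa)^M\omega^\gamma$ with $\gamma\in\mathbb{Z}_N$.

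\subsection{Degenerate levels}

\begin{prop}\label{p-deg}
Let $d=\gcd(N,M)$. For every $\kappa\neq0$ the homogeneous chain has
an eigenvalue $t(z)\in\C[z^d]$ whose eigenspace has dimension at
least $2^{M-M/d}$.
\end{prop}

\noindent Proof: put $N'=N/d$ and $M'=M/d$. If $t\in\C[z^d]$, then
$\Ls(\omega^{N'}z)=\Ls(z)$, so
\[
\Psi=\Psi_0^{\,d},\qquad
\Psi_0=\Ls(z)\Ls(\omega z)\cdots\Ls(\omega^{N'-1}z).
\]
The trace of $\Psi_0$ is invariant under $z\mapsto\omega z$. Using
$MN'=NM'$, one finds
\[
\tr\Psi_0=1+\dots+\varepsilon\,(-\kappa^N\zeta)^{M'},\qquad
\det\Psi_0=\varepsilon\,\zeta^{M'},
\]
where $\varepsilon=(-1)^{M'(N+N')}\omega^{\gamma N'}$. We can choose
$\gamma$ so that $\varepsilon=1$. For odd $d$ the number $N+N'$ is
even and $\gamma=0$ works. For even $d$ the factor
$\omega^{\gamma N'}$ takes both values $\pm1$.

The condition $\tr\Psi_0=x_1^{M'}+x_2^{M'}$ now consists of $M'-1$
equations for the $M'-1$ free coefficients of $t$. As in Section
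\ref{s-levels}, their leading forms vanish simultaneously only at
the origin, so a solution exists.

For this solution $\Psi_0$ has the eigenvalues $x_1^{M'},x_2^{M'}$.
Hence $\tr\Psi=T$, and $t$ is a level. Moreover, the traceless part
of $\Psi_0^{\,d}$ is divisible by $\sigma_M/\sigma_{M'}$. This
polynomial has degree $M-M'$ and divides both $\sigma$ and $\rho_t$.
Proposition \ref{p-main}(iii) completes the proof. \qed

\subsection{Solitonic chains}

In this subsection $\kappa^N\neq-\cos^2(\pi k/M)$ for all integers
$k$. The zeros of $\sigma_M$ are the solutions of
\begin{equation}\label{nodes}
(1-\kappa^N\zeta)^2=(2+\theta+\theta^{-1})\,\zeta,\qquad
\theta^M=1,\quad\theta\neq1 .
\end{equation}
Under our assumption these are $n$ distinct points
$\nu_1,\dots,\nu_n$, and they are the only multiple zeros of
$f=\frac14\sigma_M^2\,((1-\kappa^N\zeta)^2-4\zeta)$.

We need the following facts about the solitonic family of
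\cite[Secs.~4, 5]{PS-II}. The numbers $u_m^N,w_m^N$ are rational
functions of amplitudes $g_1,\dots,g_n$, regular at $g=0$, where the
chain is homogeneous. The polynomial $T$ does not depend on $g$.
Finally,
\begin{equation}\label{sol}
u_m^N=(-1)^{N-1}\frac{\Theta_{m-1}}{\Theta_m},\qquad
\Theta_m=1-\sum_{k=1}^nc_kg_k\,e^{2\pi ikm/M}+O(g^2),
\end{equation}
with nonzero constants $c_k$.

\begin{prop}\label{p-sol}
For generic amplitudes the solitonic chain $\tp'$ has $\sigma'=1$.
Every operator $\K$ with $\tp(z)\K=\K\tp'(z)$, where $\tp$ is
homogeneous, then satisfies
\[
\dim\ker\K\;\geq\;2^{M-M/d}-1 .
\]
If $d>1$, the two chains are not similar, and $\tp'(z)$ has no basis
of eigenvectors.
\end{prop}

\noindent Proof: let a dot denote the derivative at $g=0$ in a
direction $\dot g$. The matrix $\phi(\nu_j)$ vanishes at $g=0$ and
is nilpotent for all $g$, since $f(\nu_j)=0$. So $\dot\phi(\nu_j)$
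is nilpotent for every $\dot g$. A linear space of nilpotent
$2\times2$ matrices has dimension at most one. Hence each of the $n$
linear maps $\dot g\mapsto\dot\phi(\nu_j)$ has rank at most one.

Suppose that all of them vanish at some $\dot g$. Then $\dot A$ and
$\dot E$ vanish at $0,\nu_1,\dots,\nu_n$. Both have degree at most
$n$, so $\dot A=\dot E=0$. The descent in the proof of Proposition
\ref{p-irr}, applied to the classical recursion, gives $\dot H_m=0$
for $m\leq M$ and $\dot G_m=0$ for $m\leq n$. Thus $\dot u_m/u_m$
does not depend on $m$, and (\ref{sol}) forces $\dot g=0$.

So $n$ maps of rank at most one have no common kernel on an
$n$-dimensional space, and none of them is zero. For generic $g$ we
get $\phi(\nu_j)\neq0$ for all $j$, that is, $\sigma'=1$.

The solitonic module is therefore cyclic, and so is the image of
$\K$. Let $\mm$ be the maximal ideal of the level found in
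Proposition \ref{p-deg}. The image of $\K$ in $\Hs/\mm\Hs$ has
dimension at most one, which gives the bound. For $d>1$ this level
has algebraic multiplicity at least two, while $\tp'$ has only one
eigenvector for it. \qed

\medskip
The case $N=M=2$ can be checked by hand. Let $u_1u_2w_1w_2=-1$,
$p=iu_1w_1$ and $q=iu_1w_2$. On the plane $\tp_2=-\kappa^2$ one has
\[
\tp_1=\kappa\,(p-p^{-1})\,S_1-(q-q^{-1})\,S_2
\]
with two anticommuting involutions $S_1,S_2$. For the homogeneous
chain $p=q=1$, so $\tp_1=0$ on this plane. The isospectral chains
satisfy $\kappa^2(p-p^{-1})^2+(q-q^{-1})^2=0$, and for $p^2\neq1$
their $\tp_1$ is a nonzero nilpotent matrix. This level is the
familiar band touching of the Harper operator, cf.\ \cite{CEY}.

\subsection{Coprime case}

\begin{prop}\label{p-prime}
Let $N$ be a power of a prime $p$ that does not divide $M$. For all
but finitely many $\kappa$ the homogeneous chain has $N^M$ distinct
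eigenvalues. Every chain with the same $T$ is then similar to it,
and (\ref{K}) is a similarity operator for generic $\tau$.
\end{prop}

\noindent Proof: the second statement follows from the first by
Propositions \ref{p-main} and \ref{p-K}. The discriminant of a
linear combination of the $\tp_k$ is a polynomial in $\kappa$, so it
is enough to treat one value of $\kappa$. We take $\kappa$
transcendental and reduce modulo $p$. The Jacobian of the equations
$F=T$, divided by $N$, then becomes a matrix of Hasse--Witt type,
cf.\ \cite{Manin}, and we show directly that it is nonsingular.

Choose a valuation ring $\mathfrak{o}$ of $\C$ that dominates the
localization of $\mathbb{Z}[\kappa]$ at the ideal $(p)$. Its residue
field is algebraically closed of characteristic $p$. Denote residues
by a bar. Then $\bar\omega=1$, and $\bar\kappa$ is transcendental
over $\mathbb{F}_p$. The coefficients of a level $t$ lie in
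$\mathfrak{o}$, being eigenvalues of matrices over $\mathfrak{o}$.

Suppose $t$ is a multiple level. Then the derivative of $F$ at $t$
vanishes in some direction $g(z)=g_1z+\dots+g_nz^n\neq0$. Scale $g$
so that $g\in\mathfrak{o}[z]$ and $\bar g\neq0$. By cyclicity of the
trace the derivative equals
\[
\sum_{j\in\mathbb{Z}_N}g(\omega^jz)\,\Gamma(\omega^jz),\qquad
\Gamma(z)=\bigl(\Ls(\omega z)\cdots\Ls(\omega^{N-1}z)\bigr)_{11}.
\]
So the polynomial $g\Gamma/z$ contains no power $z^r$ with
$r\equiv-1\bmod N$. By Lucas' theorem $p$ divides $\binom{r}{N-1}$
for all other $r$. Consequently, for every point $z_0$,
\begin{equation}\label{cartier}
\text{the coefficient of }(z-z_0)^{N-1}\text{ in }
\bar g\,\bar\Gamma/z\text{ is zero.}
\end{equation}

Let $\xi_1,\xi_2$ be the roots of $\xi^2-(1-\bar\kappa z)\xi+z$.
Their $N$-th powers are the residues of $x_1,x_2$. Since
$\bar\Psi=\bar\Ls^N$ and raising to the $N$-th power is injective,
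$\bar\Ls$ has the eigenvalues $\xi_1^M,\xi_2^M$. Therefore
\[
\bar\Gamma=\frac{\xi_1^{MN}-\xi_2^{MN}}{\xi_1^M-\xi_2^M}
=(\xi_1^M-\xi_2^M)^{N-1}.
\]

The polynomial $(\xi_1^M-\xi_2^M)/(\xi_1-\xi_2)$ has degree $n$. It
vanishes at the solutions of (\ref{nodes}) with $\kappa^N,\zeta$
replaced by $\bar\kappa,z$. There are $M$ distinct $M$-th roots of
unity, since $p\nmid M$. Each pair $\theta\neq\theta^{-1}$ gives two
distinct solutions, since $\bar\kappa$ is transcendental, and for
even $M$ the value $\theta=-1$ gives one more. So the polynomial has
$n$ simple nonzero zeros $z_i$.

At $z_i$ we have $\xi_1\neq\xi_2$. Hence $\xi_1,\xi_2$ are power
series in $z-z_i$, and $\bar\Gamma$ has a zero of order exactly
$N-1$ there. By (\ref{cartier}), $\bar g(z_i)=0$ for all $i$. Since
also $\bar g(0)=0$ and $\deg\bar g\leq n$, we get $\bar g=0$, a
contradiction. Thus all levels are simple, and Proposition
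\ref{p-main}(ii) finishes the proof. \qed

\section{Discussion}

The classical chain controls more than the eigenvalues of the
quantum one. The trace of its monodromy fixes the spectrum, and the
points where the monodromy is scalar fix the remaining structure of
the commuting family, Jordan blocks included. For the family of
\cite{PS-II} this distinction matters. When $N$ is a prime power and
$\kappa$ is generic, the homogeneous chain is similar to the generic
solitonic chain if and only if $\gcd(N,M)=1$. For any $N$ with
$\gcd(N,M)>1$ the intertwining relation of \cite{PS-II} remains
true, but its operator is singular, and the expansions over complete
sets of eigenvectors used there are not available.

Three questions are not settled here.
\begin{itemize}
\item Suppose that at a resonant point $\sigma$ and $\sigma'$ have
different orders, both at least the order of $\rho$. This requires a
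zero of $f$ of multiplicity four or more. The normal form and the
multiplicity formula still hold, but we have no criterion for
similarity shorter than a comparison of the two modules
(\ref{normal}).
\item When $\gcd(\sigma,\rho)\neq1$, the similarity of Proposition
\ref{p-sim}(i) is a composition of the isomorphisms of Sections
2--4. We have no single formula like (\ref{K}) for it.
\item We expect Proposition \ref{p-prime} to hold for all coprime
$N$ and $M$, but our proof needs $N$ to be a prime power.
\end{itemize}

\end{document}
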